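\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\cS}{\mathcal S}
\newcommand{\cp}{\mathbin{\square}}

\title{\sc Reconstruction of slices of products of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the graph determines the combinatorial type among all hyperplane sections of polytopes that are combinatorially equivalent to a product of simplices. This extends a theorem of Brandenburg, Curtis, Giardino, Meroni and Padrol on the standard cube. We also classify the sections for which the labeled graph does not determine the faces. Reconstruction fails once a single face of the cube is truncated, and it fails for cube sections of codimension two.
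\end{abstract}

\section{Introduction}

A $3$-polytope can be recovered from its graph \cite{Whitney}, but in general the graph of a polytope does not even reveal its dimension. Positive results in higher dimensions therefore concern special families, such as simple polytopes \cite{BM,Kalai}, zonotopes \cite{BEZ} and matroid polytopes \cite{PS}.

We use the terminology of \cite{BCGMP,PS}. A family of polytopes is \emph{class reconstructible} if any two members with isomorphic graphs are combinatorially equivalent. The dimension is not assumed to be known. A member $P$ is \emph{labeled class reconstructible} if every isomorphism from its graph to the graph of a member extends to an isomorphism of face lattices.

A \emph{slice} of a $d$-polytope is a hyperplane section of dimension $d-1$. Answering a question from \cite{BrM}, Brandenburg, Curtis, Giardino, Meroni and Padrol \cite{BCGMP} proved that slices of the cubes $[0,1]^d$ are class reconstructible. They observed the same for simplices, and gave counterexamples for slices of general simple polytopes and for cube sections of codimension at least four. Two cases were posed as questions in \cite[Section~7]{BCGMP}: slices of products of simplices, and cube sections of codimension two and three. We settle both.

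A \emph{combinatorial product of simplices} is a polytope combinatorially equivalent to a product of simplices. These are exactly the simple polytopes whose $2$-faces are triangles or quadrilaterals \cite{Wiemeler}, \cite[Theorem~2.1]{YM}. Let $\cS$ be the family of all their slices.

\begin{theorem}\label{thm:main}
The family $\cS$ of slices of combinatorial products of simplices is class reconstructible.
\end{theorem}

No assumption is made on the realization, so the theorem is new already for deformed cubes. The two slices being compared may come from different ambient polytopes.

Labeled reconstruction can fail, as was noticed in \cite[Section~6]{BCGMP}, and we determine exactly when. Let $J$ be the join of two squares. Let $R_0$ be a combinatorial product of simplices, and let $\ell$ be an affine function that takes both signs on $R_0$ but on none of its edges. For $\lambda>\max_{R_0}|\ell|$, we call
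\[
X(R_0,\ell)=\{(x,s,t)\in R_0\times[0,1]^2 \mid \lambda(s-t)+\ell(x)=0\}
\]
a \emph{bent prism}.

\begin{theorem}\label{thm:labeled}
A polytope in $\cS$ fails to be labeled class reconstructible within $\cS$ if and only if it is combinatorially equivalent to $X\times[0,1]$ for a bent prism $X$, or to $J\times\Pi$ for a product of simplices $\Pi$ (possibly a point).
\end{theorem}

Theorem~\ref{thm:main} extends neither to simple polytopes with pentagonal $2$-faces nor to higher codimension.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For $d\ge5$, the simple polytope $\{x\in[0,1]^d\mid x_1+x_2+x_3\ge\frac14\}$, whose $2$-faces have at most five vertices, has two inequivalent slices with isomorphic graphs.
\item[(b)] The $k$-dimensional sections of $[0,1]^d$ are class reconstructible if and only if $k\le3$ or $k\ge d-1$.
\end{enumerate}
\end{theorem}

We follow the plan of \cite{BCGMP}: find the $2$-faces at non-simple vertices among the short cycles of the graph, and apply a theorem of Joswig \cite{Joswig}. The criteria used there for cubes do not carry over. For instance, the triangular bipyramid is a slice of a product of two triangles, and its equator is a $3$-cycle that is not a face. Our arguments use the planarity of $3$-faces in place of the coefficients of the hyperplane, and they do not rely on the theorem for cubes.

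\paragraph{Paper overview.} After the preliminaries in Section~\ref{sec:prelim}, we describe slices near a vertex in Section~\ref{sec:structure}. Section~\ref{sec:dim} recovers the dimension. Section~\ref{sec:faces} recovers the $2$-faces at non-simple vertices, up to deciding which edges of the slice are edges of the ambient polytope. Section~\ref{sec:main} analyzes this last ambiguity and proves Theorems~\ref{thm:main} and~\ref{thm:labeled}. Section~\ref{sec:limits} proves Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

We write $G(P)$ for the graph of $P$, $\sim$ for adjacency, $\cong$ for combinatorial equivalence and $\cp$ for the Cartesian product of graphs. A vertex is \emph{simple} if its degree is $\dim P$. Two neighbors $y,y'$ of a vertex $v$ are \emph{partners at $v$} if the edges $vy,vy'$ lie in a $2$-face, which we call the $2$-face \emph{at the corner} $yvy'$. At a simple vertex, any two neighbors are partners. A triangle, quadrilateral or pentagon \emph{of $P$} is always a $2$-face, identified with its boundary cycle.

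\begin{theorem}[{\cite[Lemma~2.2 and Theorem~2.3]{Joswig}}]\label{thm:joswig}
The graph of a polytope, together with the sets $\{\text{edges of $F$ at $v$}\}$ for all vertices $v$ and facets $F\ni v$, determines which sets of vertices are the vertex sets of facets.
\end{theorem}

We use three standard facts.
\begin{enumerate}
\item[(P1)] A $2$-face containing two non-adjacent vertices is the smallest face containing them. Hence it contains every common neighbor at which they are partners, and in particular every simple common neighbor.
\item[(P2)] A cycle in the graph of a $3$-polytope divides the boundary into two sides. Each facet lies on one side, and the two facets at an edge of the cycle lie on different sides.
\item[(P3)] If an affine function is positive somewhere on a polytope, then the vertices where it is positive induce a connected graph, and each vertex where it vanishes has a neighbor among them.
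\end{enumerate}

\section{The structure of slices}\label{sec:structure}

\subsection{Supports}

Let $R$ be a combinatorial product of $m$ simplices of positive dimension, and let $P=R\cap\{f=0\}$ be a slice of dimension $n$, with $f$ affine. We assume that $f$ takes both signs on $R$. This loses nothing, since a facet $F$ of $R$ is also the middle slice of $F\times[0,1]$.

The facets of $R$ fall into $m$ \emph{blocks}, one for each simplex, and $[x]$ denotes the block of $x$. The \emph{support} $S(F)$ of a non-empty face $F$ of $R$ or $P$ is the set of facets of $R$ that do not contain $F$. The supports of faces of $R$ are the sets meeting every block, and $\dim F=|S(F)|-m$. So the support of a vertex of $R$ has one \emph{entry} in each block.

A face of $R$ is \emph{flat} if $f$ vanishes on it, and \emph{crossing} if $f$ takes both signs on it. The non-empty faces of $P$ are the flat faces and the sections of crossing faces, with the same supports. Thus the signs of $f$ at the vertices of $R$ determine the combinatorial type of $P$. A vertex of $P$ is \emph{old} if it is a vertex of $R$, and \emph{new} if it lies inside a crossing edge. Their supports have size $m$ and $m+1$, respectively. New vertices are simple.

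The support of the smallest face containing given vertices is the union of their supports. Therefore distinct vertices $p,q$ of $P$ satisfy
\begin{equation}\label{eq:adj}
p\sim q\iff |S(p)\cup S(q)|\le m+2\text{ and $p,q$ are not opposite in a flat quadrilateral.}
\end{equation}
Once a vertex $v$ is fixed, we write $U(F)=S(F)\setminus S(v)$ and $T(F)=S(v)\setminus S(F)$. Then
\begin{equation}\label{eq:tri}
\text{partners $y,y'$ at $v$ are adjacent}\iff T(y)\cap T(y')\ne\emptyset,
\end{equation}
because both sides say that some face contains $y$ and $y'$ but not $v$.

\subsection{The neighborhood of an old vertex}

Fix an old vertex $v$. We call the $n+1$ facets of $R$ containing $v$ the \emph{directions} at $v$. For directions $x,x',\dots$ in distinct blocks, $e_{xx'\cdots}$ is the vertex of $R$ obtained from $v$ by making them the entries of their blocks. Let $A,B,C$ be the sets of directions $x$ for which $f(e_x)$ is positive, negative and zero. Then $a=|A|$ and $b=|B|$ are positive. Replacing $f$ by $-f$ exchanges $A$ and $B$.

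We regard $T(y)$ as a set of blocks, said to be \emph{tight} at $y$. For a face $Q\ni v$ of $P$, let $Q_\beta$ be the face of $Q$ whose vertices are those at which $\beta$ is tight. Every facet of $Q$ that misses $v$ equals $Q_\beta$ for a block $\beta$ meeting $U(Q)$.

The tangent cone of $R$ at $v$ is simplicial. So, as in \cite{BCGMP}, the vertex figure of $P$ at $v$ is the join of a simplex with vertex set $C$ and a product of simplices with vertex sets $A$ and $B$. This gives the following description.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] The neighbors of $v$ are the \emph{flat neighbors} $e_k$, $k\in C$, and a \emph{grid} of vertices $y_{ij}$, $(i,j)\in A\times B$, with $U(y_{ij})=\{i,j\}$. Two neighbors are partners unless they lie in different rows and different columns of the grid. Hence $\deg v=n+(a-1)(b-1)$, and each grid vertex has $\deg v-n$ non-partners.
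\item[(b)] We have $T(e_k)=\{[k]\}$. If $[i]\neq[j]$ and $f(e_{ij})=0$, then $y_{ij}=e_{ij}$ is old and $T(y_{ij})=\{[i],[j]\}$. Otherwise $y_{ij}$ is new and has a single tight block, which is $[j]$ if $[i]=[j]$ or $f(e_{ij})>0$, and $[i]$ if $f(e_{ij})<0$.
\item[(c)] On the face of $R$ spanned at $v$ by $A\cup C$, the function $f$ is non-negative and vanishes exactly on the face spanned by $C$. The analogous statement holds for $B$. In particular, flat neighbors have the same degree as $v$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:2faces}
Let $F$ be a $2$-face containing the old vertex $v$.
\begin{enumerate}
\item[(a)] If $U(F)$ meets $r$ blocks, then $r\le3$ and $F$ has at most $r+2$ vertices.
\item[(b)] If $F=(v,y,z,z_1,y_1)$ is a pentagon, then $U(F)=U(z)=U(z_1)$ consists of three directions in distinct blocks $\beta_1,\beta_2,\beta_3$, and
\[
T(y)=\{\beta_1\},\quad T(z)=\{\beta_1,\beta_2\},\quad T(z_1)=\{\beta_2,\beta_3\},\quad T(y_1)=\{\beta_3\}.
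\]
So $z,z_1$ are new, and each of $y,y_1$ is new or flat. In particular, a $2$-face with two non-adjacent old vertices is a quadrilateral.
\item[(c)] If $F=(v,y,z,y')$ has four old vertices, then one of $y,y'$ is flat. If $y=e_k$, then $y,y'$ arise from $v,z$ by exchanging their entries in the block $[k]$. In particular, the edge $y'z$ is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|U(F)|\le3$, and each edge of $F$ that misses $v$ is some $F_\beta$. By (P1), a vertex $z$ of $F$ at distance two from $v$ has $U(z)=U(F)$. This proves (a) and (b). In (c), the vertices $y,y'$ have no common tight block by \eqref{eq:tri}, whereas two old partners in the grid have one. So one of them is flat, and the rest follows from $U(z)=U(y)\cup U(y')$.
\end{proof}

Two non-partners $y_{ij},y_{i'j'}$ span with $v$ a $3$-face $Q$ with $U(Q)=\{i,i',j,j'\}$. The neighbors of $v$ in $Q$ form the \emph{rectangle} $y_{ij},y_{ij'},y_{i'j'},y_{i'j}$, in this cyclic order.

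\begin{lemma}\label{lem:nonpartners}
Let $y=y_{ij}$ and $y'=y_{i'j'}$ be non-partners at $v$.
\begin{enumerate}
\item[(a)] If $y\sim y'$, then $y_{ij'}$ and $y_{i'j}$ are new, have different tight blocks, and are adjacent to both $y$ and $y'$.
\item[(b)] If $y\not\sim y'$ and $\beta$ is tight at both, then they lie in the $2$-face $Q_\beta$, which misses $v$.
\item[(c)] If $y,y'$ are old and have no common tight block, then each old common neighbor is one of $v$, $e_{ij'}$, $e_{i'j}$, $e_{ii'jj'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:adj}, two blocks are tight at both $y$ and $y'$, and these contain $U(Q)$. The cycle $(v,y,y')$ separates $y_{ij'}$ from $y_{i'j}$ in $Q$, so by (P2) they have no common tight block. Thus each has exactly one, and \eqref{eq:tri} applies.

(b) The face $Q_\beta$ is a proper face of $Q$ with two non-adjacent vertices.

(c) The vertices $y,y'$ differ in four entries, and an old common neighbor takes two of these from each. Of the six candidates, $e_{ii'}$ and $e_{jj'}$ are not in $P$, by Lemma~\ref{lem:local}(c).
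\end{proof}

\begin{lemma}\label{lem:apex}
Let $u,z$ be non-adjacent vertices of a $2$-face $F$, with a common neighbor $p\notin F$.
\begin{enumerate}
\item[(a)] If all vertices of $F$ are old, then they form the rectangle spanned by $u,z$ at $p$. In particular, they are all adjacent to $p$.
\item[(b)] If a vertex $y$ of $F$ is adjacent to $u$ and $z$ but not to $p$, then some new vertex $w\notin\{u,y,z,p\}$ is adjacent to both $u$ and $z$, or to both $p$ and $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (P1), $u$ and $z$ are not partners at $p$, so $p$ is old. Working at $p$, write $u=y_{ij}$, $z=y_{i'j'}$, $w_1=y_{ij'}$ and $w_2=y_{i'j}$. The face $F$ is a facet $Q_\beta$ of the $3$-face $Q$ above.

Suppose that $w_1$ or $w_2$ is new with tight block $\beta$. Then it lies in $F$ and is adjacent to $u$ and $z$. So (b) holds and the hypothesis of (a) fails. Assume therefore that this is not the case. Then $\beta$ contains neither $\{i,j'\}$ nor $\{i',j\}$. Up to the sign of $f$, this gives $i,i'\in\beta$ and $j,j'\notin\beta$. Moreover, $[j']$ is tight at $w_1$ and $[j]$ is tight at $w_2$.

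(a) By Lemma~\ref{lem:2faces}, $F$ is a quadrilateral whose other two vertices arise from $u=e_{ij}$ and $z=e_{i'j'}$ by exchanging entries in one block. Such an exchange yields either the pair $e_{ij'},e_{i'j}$, or a pair containing $e_i$ or $e_{i'}$. The latter two points are not in $P$.

(b) A facet of $Q$ other than $F$ contains $p$ or equals $Q_{[j]}$ or $Q_{[j']}$. In each case it contains $w_1$ or $w_2$. The cycle $(u,y,z,p)$ separates $w_1$ from $w_2$, and by symmetry we may assume that $F$ lies on the side of $w_1$. Then $\beta$ is not tight at $w_2$, so $w_2$ is new. The second facets at the edges $uy$ and $yz$ lie on the side of $w_2$, and they are distinct by (P1). Both contain $y$ and $w_2$, so $y\sim w_2$.
\end{proof}

\subsection{Graphs with a product structure}

Suppose that two blocks of $R$ have two elements each. Write the vertices of $R$ as $(w,\xi)$, where $\xi\in\{00,10,01,11\}$ records the entries in these blocks and $w$ records the other entries. Let $R_\xi$ be the face on which $\xi$ is fixed. We call $w,w'$ adjacent if they differ in one entry, and we call $w$ \emph{good} if $f(w,10)>0>f(w,01)$.

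For good $w$, the quadrilateral of $R$ with vertices $(w,\cdot)$ meets $P$ in a \emph{vertical edge} $w^-w^+$. Here $w^-$ is $(w,00)$ or lies inside an edge of $R$ at $(w,00)$, and likewise for $w^+$ and $(w,11)$.

\begin{lemma}\label{lem:bent}
Assume that $R_{00}$ and $R_{11}$ have no crossing edges, and that $f(\cdot,00)$ and $f(\cdot,11)$ have the same zero set $W$. If $w,w'$ are good and adjacent, then $w^-\sim w'^-$ and $w^+\sim w'^+$.

If every $w$ is good, then $G(P)=\Gamma\cp K_2$, with the vertical edges as the $K_2$-direction. The edges of $\Gamma$ are the adjacent pairs and the \emph{diagonals}, that is, the pairs in $W$ that are opposite in a quadrilateral whose vertices are not all in $W$.
\end{lemma}
\begin{proof}
Let $w,w'$ be good and adjacent. The values $f(w,00),f(w',00)$ are both non-negative or both non-positive, so $w^-,w'^-$ lie in a common crossing quadrilateral of $R$. The same holds for $w^+,w'^+$. If every $w$ is good, then no edge of $R$ with constant $\xi$ is crossing. So the $w^\pm$ are all the vertices of $P$, and \eqref{eq:adj} gives the edges.
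\end{proof}

The lemma applies to every bent prism, with all $w$ good.

\section{Determining the dimension}\label{sec:dim}

From here until the end of Section~\ref{sec:main}, $P$ and $P'$ are slices of combinatorial products of simplices $R$ and $R'$, and we identify their graphs by a given isomorphism. The notation of Section~\ref{sec:structure} refers to $P$ unless we say otherwise.

Let $v$ be non-simple in both polytopes. We write $M=M(v)$ for the set of neighbors that are in the grid for $P$ but flat for $P'$. The set $M'$ is defined with $P$ and $P'$ exchanged.

A non-simple vertex is \emph{balanced} if all its neighbors are old. In that case no block meets both $A$ and $B$. Moreover, two grid vertices are adjacent exactly when they are partners, by \eqref{eq:tri} and Lemma~\ref{lem:nonpartners}(a).

\begin{lemma}\label{lem:balanced}
If $v$ is balanced in both $P$ and $P'$, then $\dim P=\dim P'$. If moreover some $y_{ij}$ lies in $M$, then $[i]$ and $[j]$ have four elements each, and $P\cong P'\cong J\times\Pi$ for a product of simplices $\Pi$.
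\end{lemma}
\begin{proof}
If $M=M'=\emptyset$, the two grids coincide. Counting the non-neighbors of a vertex within the grid gives $\deg v-\dim P=\deg v-\dim P'$. By symmetry, it remains to treat the case $y=y_{ij}\in M$.

We first describe, in either polytope, an induced $4$-cycle of neighbors of $v$ that passes through a flat neighbor $e_k$. Adjacent flat neighbors have the same tight block, and hence the same adjacencies to the other neighbors of $v$. So the two vertices next to $e_k$ on the cycle are non-partners in the grid. Up to sign, both their row indices lie in $[k]$. Then $e_k$ is adjacent to their whole rectangle. The fourth vertex of the cycle is therefore a flat neighbor $e_l$, and both column indices lie in $[l]\ne[k]$.

Every rectangle of $P$ is an induced $4$-cycle. Applying the description in $P'$, we find that $y_{i'j'}\in M$ and $y_{ij'},y_{i'j}\notin M$ whenever $i'\ne i$ and $j'\ne j$. If there were a third column $j''$, the same statement for $y_{i'j'}$ would give $y_{ij''}\in M$, a contradiction. The same goes for rows, so $a=b=2$. Now the two grids share exactly two vertices, so $M'\neq\emptyset$, and by symmetry the grid of $P'$ is also $2\times2$.

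Apply the description in $P$ to the grid of $P'$. It gives $M'=\{e_k,e_l\}$ with $A\subset[k]$ and $B\subset[l]$. A further flat neighbor with direction in $[k]$ or $[l]$ would be adjacent to exactly one of $e_k,e_l$. It would also be flat in $P'$, where by symmetry each flat neighbor is adjacent to all of the grid or to none of it. So there is no such neighbor, and $[k],[l]$ have four elements each.

Since $y$ is flat in $P'$, we have $\deg y=\deg v=n+1$. The vertex $y$ has the positive neighbors $e_i,e_{il}$ and the negative neighbors $e_j,e_{kj}$ in $R$. By the degree formula, $f$ vanishes at all its other neighbors. Lemma~\ref{lem:local}(c), applied at $v$ and at $y$, now shows that the sign of $f$ at a vertex of $R$ is the sign of
\[
|\{\text{entries in }A\}|-|\{\text{entries in }B\}|.
\]
On the product of the two tetrahedra $[k],[l]$, this sign pattern defines the join of two squares. Hence $P\cong J\times\Pi$, where $\Pi$ is the product of the other simplices. The neighbors of $v$ induce the disjoint union of an octahedron and of one clique $K_r$ for each $r$-dimensional factor of $\Pi$. So the same $\Pi$ arises for $P'$.
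\end{proof}

\begin{proposition}\label{prop:dim}
We have $\dim P=\dim P'$.
\end{proposition}
\begin{proof}
If both polytopes have a simple vertex, both dimensions equal the minimum degree. Suppose that $P$ has none, so that all its vertices are old. We show that $P'$ has none either, after which Lemma~\ref{lem:balanced} applies. Consider the following property of a vertex $v$ of the graph.
\begin{itemize}
\item[(W)] The neighbors of $v$ contain an induced cycle $(y_1,y_2,y_3,y_4)$ such that every common neighbor of $y_1,y_3$ other than $y_2,y_4$ is adjacent to both $y_2$ and $y_4$.
\end{itemize}

Every vertex of $P$ satisfies (W), with any rectangle $(y_{ij},y_{ij'},y_{i'j'},y_{i'j})$. If $y_1,y_3$ have a common tight block, this follows from Lemmas~\ref{lem:nonpartners}(b) and~\ref{lem:apex}(a). Otherwise, by Lemma~\ref{lem:nonpartners}(c), we only have to consider $e_{ii'jj'}$. If it is a vertex of $P$ not adjacent to $y_2=e_{ij'}$, then $f(e_{ijj'})=0$ by \eqref{eq:adj}. Then $f$ vanishes at three vertices of the quadrilateral $(e_i,e_{ij},e_{ijj'},e_{ij'})$ but not at $e_i$, which is impossible. The argument for $y_4$ is the same.

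Now suppose that a simple vertex $v$ of $P'$ satisfies (W), and work in $P'$. Each $T(y_r)$ has at most two elements. By \eqref{eq:tri} it meets the two disjoint sets $T(y_{r\pm1})$, so it has exactly two, and $y_r$ is old. If $v$ is old, with $A=\{i\}$ say, then $[i]$ is tight at every $y_r$, a contradiction.

So $v$ is new, and the sets $U(y_r)$ are distinct singletons. The $2$-face at the corner $y_1vy_3$ is a quadrilateral $(v,y_1,z,y_3)$ by Lemma~\ref{lem:2faces}(b). We have $U(z)=U(y_1)\cup U(y_3)$, so $|T(z)|\le3$. By (W), $z$ is adjacent to $y_2$ and $y_4$. As $|S(z)\cup S(y_2)|=m+4-|T(z)\cap T(y_2)|$, this forces $T(y_2)\subset T(z)$, and likewise $T(y_4)\subset T(z)$. Hence $|T(z)|\ge4$, a contradiction.
\end{proof}

In particular, $P$ and $P'$ have the same simple vertices.

\section{Recognizing 2-dimensional faces from the graph}\label{sec:faces}

\subsection{Quadrilaterals}

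\begin{proposition}\label{prop:quad}
The polytopes $P$ and $P'$ have the same triangles and quadrilaterals through any simple vertex.
\end{proposition}
\begin{proof}
Every $3$-cycle through a simple vertex is a face. An induced cycle $(u,y,z,p)$ with $y$ simple is a face if and only if no simple vertex outside it is adjacent to two opposite vertices of it. Indeed, the condition is necessary by (P1). If the cycle is not a face, then the $2$-face at the corner $uyz$ misses $p$, and Lemma~\ref{lem:apex}(b) shows that the condition fails.
\end{proof}

\subsection{Pentagons}

\begin{proposition}\label{prop:pent}
If $v$ is non-simple and $y$ is a simple neighbor, then $P$ and $P'$ have the same $2$-faces through the edge $vy$.
\end{proposition}
\begin{proof}
These faces correspond to the corners $vyz$. By Proposition~\ref{prop:quad} and Lemma~\ref{lem:2faces}(a), it suffices to rule out two distinct pentagons
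\[
F=(v,y,z,z_1,y_1)\text{ of }P,\qquad Z=(v,y,z,z',y')\text{ of }P'.
\]
We work in $P$ at $v$, with $\beta_1,\beta_2,\beta_3$ as in Lemma~\ref{lem:2faces}(b). The vertices $z,z_1,z'$ are simple. Since $Z$ is a face of $P'$, (P1) and Proposition~\ref{prop:quad} give:
\begin{itemize}
\item[$(*)$] $y$ and $y'$ are not adjacent, have no simple common neighbor, and lie in no common quadrilateral of $P$.
\end{itemize}
Also $y'\notin F$, since otherwise $y'=y_1$, and then $z'=z_1$ by (P1).

\smallskip\noindent
\underline{Case 1}: $y_1$ and $y'$ are both non-simple. Then $y_1=e_k$ is flat, $U(F)=U(y)\cup\{k\}$, and $U(y)\subset\beta_1\cup\beta_2$. The non-adjacent vertices $z,y'$ lie in the $2$-face at the corner $zz'y'$, which is not flat because $z$ is new. Hence $|S(y')\setminus S(z)|=2$, that is,
\begin{equation}\label{eq:count}
|U(y')\setminus U(F)|+|\{\beta_1,\beta_2\}\setminus T(y')|=2.
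\end{equation}
There are three possibilities for the old vertex $y'$.
\begin{itemize}
\item If $y'=e_l$ is flat, then $l\in\beta_1\cup\beta_2$ by \eqref{eq:count}. The $2$-face at the corner $yvy'$ has at most four vertices, by Lemma~\ref{lem:2faces}(a).
\item If $y'$ is in the grid and is a partner of $y$, that $2$-face is not a pentagon, by Lemma~\ref{lem:2faces}(b).
\item If $y'$ is not a partner of $y$, then $U(y')\cap U(F)=\emptyset$, so $T(y')=\{\beta_1,\beta_2\}$. By Lemma~\ref{lem:nonpartners}(b), $y$ and $y'$ lie in a $2$-face. Its support agrees with that of $y'$ outside $\beta_1\cup\beta_2$, so it has at most four vertices by Lemma~\ref{lem:2faces}(a) at $y'$.
\end{itemize}
Each possibility contradicts $(*)$.

\smallskip\noindent
\underline{Case 2}: one of $y_1,y'$ is simple. By the symmetry between $P$ and $P'$, let it be $y'$. By Proposition~\ref{prop:quad}, the $2$-face of $P$ at the corner $vy'z'$ is a pentagon $F^*=(v,y',z',z_2,y_2)$, and $F^*\ne F$. The adjacent new vertices $z,z'$ have supports that differ by exchanging one element, and $U(z)=U(F)\ne U(F^*)=U(z')$. Hence $T(z')=\{\beta_1,\beta_2\}$ and $|U(F)\cup U(F^*)|=4$.

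So $F$ and $F^*$ are facets of a $3$-face $Q$, which contains the cycle $Z$. The two facets of $Q$ at the edge $zz'$ are $Q_{\beta_1}\ni y$ and $Q_{\beta_2}\ni z_1$. The tight block of $y'$ is $\beta_1$ or $\beta_2$.

Suppose that it is $\beta_1$. By \eqref{eq:tri}, $y=y_{ij}$ and $y'=y_{i'j'}$ are non-partners. If $\beta_1$ contained $\{i,j'\}$ or $\{i',j\}$, then $y_{ij'}$ or $y_{i'j}$ would be a simple common neighbor, against $(*)$. So up to sign $i,i'\in\beta_1$. Then $U(F)=\{i,j,j'\}$ and $y_1=y_{ij'}$, which gives $\beta_3=[j']$ and $\beta_2=[j]\ne[j']$. The same argument for $F^*$ gives $\beta_2=[j']$, a contradiction.

Thus $T(y')=\{\beta_2\}$. Call the side of $Z$ containing $F$ \emph{inner}. Applying (P2) to the edges $yz$, $zz'$, $z'y'$ in turn shows that $Q_{\beta_1}$ is outer, $Q_{\beta_2}$ is inner and $F^*$ is outer. A facet containing both edges $vy$ and $vy'$ would be $F$ or $F^*$. But $y'\notin F$, and $y\notin F^*$ because $\beta_1$ is not tight at $y'$ or $y_2$. So $y=y_{ij}$ and $y'=y_{i'j'}$ are non-partners. Up to sign, the inner vertex $y_1$ is $y_{ij'}$ and the outer vertex $y_2$ is $y_{i'j}$. Both are new.

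Let $\beta_4\ne\beta_1,\beta_2$ be the tight block of $y_2$. No facet of $Q$ contains both $y_1$ and $y_2$, so $\beta_4\ne\beta_3$. Thus $i,i',j,j'$ lie in four distinct blocks. Since $\beta_1,\beta_2$ meet both $U(F)=\{i,j,j'\}$ and $U(F^*)=\{i',j,j'\}$, we get
\[
\beta_1=[j],\qquad\beta_2=[j'],\qquad\beta_3=[i],\qquad\beta_4=[i'].
\]
The face $Q_{\beta_4}$ lies on the outer side and contains no vertex of $Z$. It therefore misses the inner facet at the corner $y_1vy'$. As $y_1\not\sim y'$ by \eqref{eq:tri}, this facet is a quadrilateral $(v,y_1,w,y')$ with $U(w)=\{i,i',j'\}$ and $T(w)=\{\beta_2,\beta_3\}$. By \eqref{eq:adj}, we have $w\sim z_1$ and $w\not\sim z'$.

Since $y_1$ is simple, the argument of Case~2 also applies with $P$ and $P'$ exchanged. It gives a quadrilateral $(v,y',w',y_1)$ of $P'$ with $w'\sim z'$. But $w'=w$ by Proposition~\ref{prop:quad}, a contradiction.
\end{proof}

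\subsection{Triangles}

\begin{proposition}\label{prop:triangles}
The polytopes $P$ and $P'$ have the same triangles.
\end{proposition}
\begin{proof}
Suppose that $(v,y,y')$ is a face of $P$ but not of $P'$. Its three vertices are then non-simple. Let $s,t$ be the other two vertices of the rectangle spanned by $y,y'$ at $v$ in $P'$. By Lemma~\ref{lem:nonpartners}(a), they are simple and have different tight blocks in $P'$. Their common partners in $P'$ are $y,y'$ and the flat neighbors. All of these are non-simple, and by \eqref{eq:tri} exactly $y$ and $y'$ are adjacent to both $s$ and $t$.

By Proposition~\ref{prop:pent}, $s$ and $t$ are non-partners in $P$ too, with the same common partners. In $P$, write $s=y_{ij}$ and $t=y_{i'j'}$. The vertices $y_{ij'},y_{i'j}$ are then non-simple, hence old. Since $y,y'$ are partners in $P$, they are not these two vertices, so one of them is a flat neighbor $e_k$. The block $[k]$ is tight at $s$ and $t$, and it contains neither $\{i,j'\}$ nor $\{i',j\}$. So it contains $\{i,i'\}$ or $\{j,j'\}$, and is tight at $y_{ij'}$ and $y_{i'j}$. Thus three common partners are adjacent to both $s$ and $t$, a contradiction.
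\end{proof}

\subsection{Partners at a non-simple vertex}

\begin{corollary}\label{cor:partners}
Let $v$ be non-simple. Two neighbors of $v$ are partners in $P$ if and only if they are partners in $P'$, provided that one of them is simple, or they are adjacent, or neither lies in $M\cup M'$. If $M=M'=\emptyset$ at every non-simple vertex, then the identification of the graphs extends to the face lattices.
\end{corollary}
\begin{proof}
The first two cases are Propositions~\ref{prop:pent} and~\ref{prop:triangles}. Two non-adjacent old neighbors are partners exactly when one of them is flat, which settles the third.

At a non-simple vertex, the partner relation determines the flat neighbors and the set of rows and columns of the grid. The facets of the vertex figure are obtained by omitting one flat neighbor, one row or one column. So Theorem~\ref{thm:joswig} applies.
\end{proof}

\section{Reconstruction theorem}\label{sec:main}

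\subsection{Edges that are flat in only one slice}

Throughout this subsection, $v$ is non-simple and $y=y_{ij}\in M$. Since $y$ is flat in $P'$, it has the same degree as $v$, so $y=e_{ij}$ is non-simple. The letters $i'$ and $j'$ range over $A\setminus\{i\}$ and $B\setminus\{j\}$. We write $\kappa$ for the block of $R'$ containing the direction of the edge $vy$.

\begin{lemma}\label{lem:mixed}
Let $y'=y_{i'j'}$.
\begin{enumerate}
\item[(a)] The vertex $y'$ is non-simple and not adjacent to $y$, and $y,y'$ have no simple common neighbor. There is a quadrilateral $(v,y,z,y')$ of $P'$ with non-simple vertices, and its edge $y'z$ is flat in $P'$.
\item[(b)] No block meets both $A$ and $B$.
\item[(c)] If $[i']=[i]$ or $[j']=[j]$, then $y_{ij'}$ and $y_{i'j}$ are non-simple.
\item[(d)] The set $M'$ is not empty.
\item[(e)] The vertex $v$ is balanced in $P$ if and only if it is balanced in $P'$.
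\end{enumerate}
\end{lemma}
\begin{proof}
(a) The vertices $y,y'$ are partners in $P'$ but not in $P$. By Corollary~\ref{cor:partners}, they are non-simple and non-adjacent. Their $2$-face in $P'$ is thus a quadrilateral. It is not a face of $P$, so it has no simple vertex by Proposition~\ref{prop:quad}. Now apply (P1) and Lemma~\ref{lem:2faces}(c).

(b) We have $[i]\ne[j]$ and $[i']\ne[j']$, since $y,y'$ are old. If $[i]=[j']$ or $[i']=[j]$, then $y_{ij'}$ or $y_{i'j}$ is a simple common neighbor of $y,y'$, against (a).

(c) By Lemma~\ref{lem:nonpartners}(b), $y$ and $y'$ lie in a $2$-face of $P$ missing $v$. It is a quadrilateral, and its vertices are non-simple by (a). By Lemma~\ref{lem:apex}(a), they include $y_{ij'}$ and $y_{i'j}$.

(d) Suppose that $M'=\emptyset$. A vertex in the grid of $P'$ has $\deg v-n$ non-partners in $P'$. By Corollary~\ref{cor:partners}, these are all its non-partners in $P$, so in $P$ it is a partner of every element of $M$. This gives $y'\in M$. It then confines the grid of $P'$ to $\{y_{ij'},y_{i'j}\}$, although that grid has at least four vertices.

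(e) By (d) and symmetry, it suffices to assume that $v$ is unbalanced in $P$ and balanced in $P'$. Let $s$ be a new neighbor of $v$ in $P$. By (a), up to sign $s=y_{ij_1}$ for some $j_1\ne j$. By (b) and (c), $y$ and $y_{i'j_1}$ have no common tight block, so at most one of them is adjacent to $s$.

The vertices $s$ and $t=y_{i'j}$ are non-partners in both polytopes. Their common partners in $P$ are $y$, $y_{i'j_1}$ and the flat neighbors. Those adjacent to $s$ are thus pairwise partners and share the tight block of $s$, so they are pairwise adjacent. But the rectangle spanned by $s,t$ in $P'$ contains two non-adjacent vertices that are adjacent to both $s$ and $t$. By Corollary~\ref{cor:partners} these are common partners in $P$, a contradiction.
\end{proof}

The balanced case is covered by Lemma~\ref{lem:balanced}. We turn to the other one.

\begin{lemma}\label{lem:unbalanced}
Suppose that $v$ is unbalanced.
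\begin{enumerate}
\item[(a)] The blocks $[i]$ and $[j]$ have two elements each. Every $k\in C$ is the direction of a flat edge at $y$. The vertex $z$ in Lemma~\ref{lem:mixed}(a) is $e_{ii'jj'}$.
\item[(b)] The edge $vy$ lies in no $3$-cycle, and $\kappa$ has two elements.
\end{enumerate}
\end{lemma}
\begin{proof}
As before, we may fix a new vertex $s=y_{ij_1}$. By Lemma~\ref{lem:mixed}(c), we have $[i]\cap A=\{i\}$ and $j_1\notin[j]$.

(a) We first show that $[j]\cap B=\{j\}$. Suppose that $j'\in[j]$. By Lemmas~\ref{lem:mixed}(c) and~\ref{lem:nonpartners}(a), $(y,y_{ij'},y_{i'j'},y_{i'j})$ is an induced cycle of non-simple vertices. In $P'$, the block $\kappa$ is tight at $y_{ij'}$ and $y_{i'j}$, so these are non-partners there. By Lemma~\ref{lem:mixed}(b) for $P'$, the block $\kappa$ contains both their row indices or both their column indices.

The vertex $y_{i'j'}$ is a non-partner of $s$, so it lies in the grid of $P'$. By Corollary~\ref{cor:partners}, it belongs to the rectangle spanned in $P'$ by $y_{ij'}$ and $y_{i'j}$. Being old, it has $\kappa$ as a tight block. It is therefore adjacent to $y$, a contradiction.

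So $i,j,i',j'$ always lie in four distinct blocks. Since $z\ne v$ and $z\not\sim v$, Lemma~\ref{lem:nonpartners}(c) gives $z=e_{ii'jj'}$. As $z\sim y$, the directions $i'$ and $j'$ have opposite non-zero signs at $y$. Hence at $y$ all of $A\setminus\{i\}$ has one sign and all of $B\setminus\{j\}$ has the other. The directions leading from $y$ to $e_i$ and $e_j$ also have opposite signs. These directions alone give $\deg y\ge n+(a-1)(b-1)=\deg v$, and the inequality is strict if some $k\in C$ has non-zero sign at $y$. As $\deg y=\deg v$, there is no such $k$. A direction $k\in C$ in $[i]$ or $[j]$ would lead from $y$ to $e_{kj}$ or $e_{ik}$, where $f\neq0$ by Lemma~\ref{lem:local}(c). So both blocks have two elements.

(b) Let $t=y_{i'j}$. The non-partners $s,t$ lie in both grids. Suppose that $\kappa$ contains an index of the grid of $P'$, and let $L$ be the corresponding row or column of that grid. Then $|\kappa|\ge3$, so $L\cap M'=\emptyset$ by part (a) for $P'$. Thus $L$ lies in both grids.

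A non-partner of $y$ in $P$ is non-simple, so if it were in $L$ it would have $\kappa$ tight and be adjacent to $y$. Hence, in $P$, the elements of $L$ are partners of $y$ and of each other. So $L$ is contained in row $i$ or in column $j$, and $y\notin L$. In the first case $t$ neither lies in $L$ nor has a partner in $L$, and in the second case the same holds for $s$. By Corollary~\ref{cor:partners} this also holds in $P'$, which is impossible for a row or column.

Consequently, every common neighbor $u$ of $v$ and $y$ is flat in $P'$. By (a), $u$ is not flat in $P$, so $u\in M$. In $P$ it is a partner of $y$ and of $s$, so it lies in row $i$. Then $t$ is a non-partner of $u$, hence old by Lemma~\ref{lem:mixed}(a) for $u$, hence adjacent to $y$. This makes $t$ flat in $P'$, a contradiction. So $vy$ lies in no $3$-cycle, and in particular $\kappa$ contains no second flat direction.
\end{proof}

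\subsection{From one edge to a Cartesian factor}

We keep the notation, with $v$ unbalanced. The two facets of $R'$ in $\kappa$ meet $P'$ in disjoint faces $F_0\ni v$ and $F_1\ni y$. These are facets of $P'$, since they contain all edges at $v$, respectively at $y$, except $vy$.

\begin{proposition}\label{prop:global}
For the blocks $[i]$ and $[j]$, labeled so that $v$ has $\xi=00$ and $e_i$ has $\xi=10$, the assumptions of Lemma~\ref{lem:bent} hold and every $w$ is good. All old vertices of $P$ are non-simple and unbalanced, and every vertical edge joins $F_0$ to $F_1$.
\end{proposition}
\begin{proof}
Call $w$ \emph{special} if $(w,00)$ and $(w,11)$ are non-simple vertices of $P$ joined by an edge that is flat in $P'$. Since $[i]$ and $[j]$ have two elements, both ends of such an edge are unbalanced, by Lemmas~\ref{lem:balanced} and~\ref{lem:mixed}(e). So what we prove for $v$ and $y$ applies to every such edge, from either end.

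\smallskip\noindent
\emph{Step 1: the zero set.} We claim that each neighbor $u$ of $v$ in $P\cap R_{00}$ is $(w,00)$ for a special $w$. For $u=y_{i'j'}$, this follows from Lemmas~\ref{lem:mixed}(a) and~\ref{lem:unbalanced}(a). Let $u=e_k$ be flat. Then $(v,y,e_{ijk},u)$ is a quadrilateral of $P$ with non-simple vertices, by Lemma~\ref{lem:unbalanced}(a). In $P'$, the vertices $y,u$ are non-adjacent old partners, so they span a quadrilateral $(v,y,z,u)$. Since $z\not\sim v$, Lemma~\ref{lem:apex}(a) in $P$ gives $z=e_{ijk}$. By Lemma~\ref{lem:2faces}(c), the edge $uz$ is flat in $P'$. This proves the claim.

The graph of $P\cap R_{00}$ is connected, so all its vertices are $(w,00)$ with $w$ special. The same holds for $P\cap R_{11}$. Hence the assumptions of Lemma~\ref{lem:bent} hold, and $W$ is the set of special $w$. Note that $f$ takes both signs on $R_{00}$ and on $R_{11}$, as the directions $i',j'$ show.

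We have $f(e_{ix})>0>f(e_{jx})$ for every direction $x\ne i,j$ at $v$. This follows from Lemma~\ref{lem:local}(b) and (c), because $y_{ij'}$ and $y_{i'j}$ are not adjacent to $y$. Likewise, on any $w\in W$ and its neighbors, $f(\cdot,10)$ has a constant non-zero sign and $f(\cdot,01)$ has the opposite sign. Adjacent vertices of $P\cap R_{00}$ differ in at most two entries, so these signs agree throughout. Thus every $w$ in $W$ or adjacent to $W$ is good.

\smallskip\noindent
\emph{Step 2: propagation.} Let $\Omega$ be the set of good $w$ with $w^-\in F_0$ and $w^+\in F_1$. It contains the $w$ belonging to $v$. Let $w'\in\Omega$. Either both ends of $w'^-w'^+$ are simple, or this edge is flat in $P'$ with direction in $\kappa$. In both cases, all other neighbors of $w'^-$ lie in $F_0$ and all other neighbors of $w'^+$ lie in $F_1$. So this edge lies in no $3$-cycle, and by Lemma~\ref{lem:bent} every good neighbor of $w'$ is in $\Omega$.

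It remains to exclude a neighbor $w$ of $w'$ that is not good. By Step~1, we would have $w,w'\notin W$. Say $f(w,01)\ge0$, the other case being symmetric. Apply (P3) to the facet of $R$ with $\xi\in\{01,11\}$. It gives a path from $(w,01)$ to $R_{11}$ whose vertices after the first are positive. Let $(w'',11)$ be its first vertex in $R_{11}$. The earlier vertices describe a path from $w$ to $w''$ through non-good elements, and this path avoids $W$. As $R_{11}$ has no crossing edge, $f(w,11)>0$. The facet with $\xi\in\{00,01\}$ gives $f(w,00)>0$ in the same way.

Hence $f(w',00)$ and $f(w',11)$ are positive as well. The edges of $R$ from the negative vertex $(w',01)$ to $(w',00)$, $(w',11)$ and $(w,01)$ therefore meet $P$ in $w'^-$, $w'^+$ and a third vertex. These form a $3$-cycle by \eqref{eq:adj}, a contradiction. So $\Omega$ contains every $w$. In particular, the old vertices of $P$ are the ends of the vertical edges over $W$.
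\end{proof}

\subsection{Reconstructing slices from their graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $M=\emptyset$ at every non-simple vertex, then also $M'=\emptyset$ everywhere by Lemma~\ref{lem:mixed}(d), and Corollary~\ref{cor:partners} applies. If $M\ne\emptyset$ at a balanced vertex, then Lemmas~\ref{lem:mixed}(e) and~\ref{lem:balanced} apply. So let $M\ne\emptyset$ at an unbalanced vertex $v$, and pick $y^*\in M'$. Proposition~\ref{prop:global} then holds for both $P$ and $P'$. In particular, $G(P)=\Gamma\cp K_2$.

The edge $vy^*$ is flat in $P$. By Lemma~\ref{lem:unbalanced}(b) for $P'$, its direction lies in a block $\kappa^*\ne[i],[j]$ of $R$ with two elements. Let $w\mapsto\bar w$ change the entry in $\kappa^*$. We claim that $W$ is invariant under this map.

Suppose that $w,\bar w\in W$, as is the case at $v$. Let $(w',00)$ be a neighbor of $(w,00)$ in $P\cap R_{00}$ with $w'\ne\bar w$. The $2$-face at the corner $(w',00),(w,00),(\bar w,00)$ has only old vertices, and it is not a triangle by \eqref{eq:tri}. So Lemma~\ref{lem:2faces} gives $\overline{w'}\in W$, and the claim follows by connectivity.

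It follows that no diagonal of $\Gamma$ changes the entry in $\kappa^*$. Therefore
\begin{equation}\label{eq:product}
G(P)=\Gamma_0\cp K_2\cp K_2,
\end{equation}
where one factor $K_2$ consists of the vertical edges and the other of the edges joining the two facets in $\kappa^*$. The vertical edges of $P'$ form a perfect matching, and by Proposition~\ref{prop:global} for $P'$ they join these two facets. So they are exactly the edges of the second factor.

Now change the identification of the graphs by the automorphism that exchanges the two factors $K_2$. Then $P$ and $P'$ have the same vertical edges. Suppose that $z\in M(u)$ for the new identification. The vertex $u$ is unbalanced, so $uz$ lies in no $3$-cycle by Lemma~\ref{lem:unbalanced}(b). In $P$ this edge has old ends and is not flat, so it is vertical or comes from a diagonal. Diagonals lie in $3$-cycles, so $uz$ is vertical. Then it is vertical in $P'$, and hence not flat in $P'$, a contradiction. We are thus back in the first case, and $P\cong P'$.
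\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labeled}]
Suppose that some identification of the graphs does not extend. Then $M\ne\emptyset$ at some vertex $v$. If $v$ is balanced, then $P\cong J\times\Pi$. Otherwise \eqref{eq:product} holds. Let $R_0$ be the facet of $R_{00}$ that contains $v$ but not $y^*$, and let $\ell$ be the restriction of $f$ to it. By Lemma~\ref{lem:bent}, the bent prism $X=X(R_0,\ell)$ has graph $\Gamma_0\cp K_2$. So $P\cong X\times[0,1]$ by Theorem~\ref{thm:main}.

Conversely, an automorphism of the face lattice preserves the flat edges at non-simple vertices, because the flat neighbors are those that are partners of all others. In $X\times[0,1]$, the vertices over the zeros of $\ell$ are non-simple. Exchanging the two factors $K_2$ of the graph turns a flat edge at such a vertex into a vertical one. The graph of $J$ is $K_{2,2,2,2}$, which is edge-transitive, while $J$ has flat and non-flat edges and no simple vertex. So in both families some automorphism of the graph does not extend.
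\end{proof}

\section{Limits of reconstruction and future work}\label{sec:limits}

We turn a graph automorphism that does not extend into two different polytopes by truncation. This idea is used with vertex truncations in \cite[Section~7]{BCGMP}, following \cite{PPS}. We truncate edges of the slice from \cite[Section~6]{BCGMP} for which labeled reconstruction fails. The result can be checked by hand.

\begin{example}\label{ex:truncation}
The bent prism $X=\{x\in[0,1]^4\mid 2x_1-2x_2+x_3-x_4=0\}$ has eight vertices, four triangles and four quadrilaterals. Its simple vertices $p=(\frac12,0,0,1)$ and $q=(1,\frac12,0,1)$ form a vertical edge. Each of them lies in one triangle and in the two quadrilaterals $x_3=0$ and $x_4=1$. Put $N=X\times[0,1]$ and
\[
N_1=N\cap\{x_3+(1-x_4)+x_5\ge\tfrac14\},\qquad N_2=N\cap\{x_3+(1-x_4)+x_2\ge\tfrac14\}.
\]
The two linear expressions are at least $\frac12$ at all vertices of $N$, except that they vanish on the edges $E_1=pq\times\{0\}$ and $E_2=\{p\}\times[0,1]$, respectively. So $N_r$ is $N$ truncated at $E_r$.

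The ends of $E_r$ are simple, and the three $2$-faces containing $E_r$ are quadrilaterals. Thus $G(N_r)$ arises by replacing each end by a triangle, with one vertex on each outgoing edge, and joining the two triangles as the $4$-cycles through $E_r$ dictate. Exchanging the two factors $K_2$ of $G(N)$ maps $E_1$ to $E_2$. Hence $G(N_1)\cong G(N_2)$, and both graphs have $20$ vertices.

The facets of $N$ are two copies of $X$ and four combinatorial cubes, with eight vertices each, and four triangular prisms. A facet gains two vertices if it meets $E_r$, and is unchanged otherwise. The new facet has six vertices. Both edges meet two of the cubes, but $E_1$ meets one copy of $X$ and $E_2$ meets both. So $N_1$ has three facets with ten vertices, and $N_2$ has four.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $R^*=\{x\in[0,1]^5\mid x_1+x_2+x_3\ge\frac14\}$. It is the product of a square and a $3$-cube with one vertex truncated, so it is simple and its $2$-faces have at most five vertices. Permuting and reflecting coordinates identifies $N_1$ and $N_2$ with the slices of $R^*$ by the hyperplanes
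\[
x_1+x_2+2x_4-2x_5=1\qquad\text{and}\qquad x_1+x_2-2x_3+2x_4=1.
\]
For $h\ge0$, the slices $N_1\times[0,1]^h$ and $N_2\times[0,1]^h$ of $R^*\times[0,1]^h$ have isomorphic graphs. They have $3+2h$ and $4+2h$ facets with $10\cdot2^h$ vertices, respectively, so they are not equivalent. This proves (a).

The polytope $R^*$ is affinely isomorphic to the slice of $[0,1]^6$ by $x_1+x_2+x_3=\frac14+3x_6$. So for $k\ge4$, the polytopes $N_r\times[0,1]^{k-4}$ are $k$-dimensional sections of $[0,1]^{k+2}$. Setting further coordinates equal to $\frac12$ makes them sections of $[0,1]^d$ for every $d\ge k+2$. In the remaining cases reconstruction holds: by \cite{Whitney} for $k=3$, by \cite{BCGMP} or Theorem~\ref{thm:main} for $k=d-1$, and trivially for $k\le2$ and $k=d$.
\end{proof}

Our proof compares two slices with the same graph, and we have not addressed the cost of finding one.

\begin{question}
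Can the vertex--facet incidences of a polytope in $\cS$ be computed, up to isomorphism, from its graph in polynomial time?
\end{question}

\end{document}
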